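\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\fa{\mathfrak a}\newcommand\fb{\mathfrak b}\newcommand\fd{\mathfrak d}
\newcommand\fe{\mathfrak e}\newcommand\ff{\mathfrak f}\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}\newcommand\fl{\mathfrak l}\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}\newcommand\fp{\mathfrak p}\newcommand\fq{\mathfrak q}
\newcommand\fr{\mathfrak r}\newcommand\fs{\mathfrak s}\newcommand\ft{\mathfrak t}
\newcommand\fu{\mathfrak u}\newcommand\fv{\mathfrak v}\newcommand\fw{\mathfrak w}
\newcommand\fsl{\mathfrak{sl}}\newcommand\hh{\widehat{\mathfrak h}}
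\newcommand\bbR{\mathbb R}\newcommand\bbC{\mathbb C}\newcommand\bbE{\mathbb E}
\newcommand\cA{\mathcal A}\newcommand\cC{\mathcal C}\newcommand\cG{\mathcal G}
\newcommand\cT{\mathcal T}\newcommand\sfZ{\mathsf Z}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\title[Compact homogeneous parabolic geometries]
{A Cartan-theoretic Lichnerowicz theorem for\\ compact homogeneous parabolic geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Lichnerowicz problem asks whether a compact parabolic geometry with essential automorphism group must be flat. In higher rank the answer is negative, and the homogeneous case has been studied for conformal structures under restrictions on the transitive group. We treat compact homogeneous parabolic geometries of every type, with no restriction on the group, and prove that: (i) either the automorphism group preserves a Weyl structure, or the geometry is locally a correspondence space, which for a maximal parabolic means that it is flat; (ii) for parabolic contact geometries, including CR structures of any signature, the Weyl structure can be replaced by a contact form. In particular, a non-flat compact homogeneous projective structure contains an invariant connection. It need not have an invariant volume. The proofs are carried out on Cartan-theoretic descriptions of these geometries.
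\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Lichnerowicz problem for {\em homogeneous} parabolic geometries. We show that it has a single answer, valid for projective, conformal, CR and quaternionic structures, for $(2,3,5)$-distributions, and for all other types at once.

A parabolic geometry carries no preferred affine connection. It carries a family of {\sl Weyl structures}, such as the connections in a projective class or the Weyl connections of a conformal class. Some of these come from {\sl scales}, such as a metric in a conformal class or a contact form of a CR structure. An automorphism group is called {\sl essential} when it cannot be reduced to such auxiliary data. The problem is to decide whether, on a compact manifold, this forces the geometry to be flat. Here is what is known.
\begin{enumerate}
\item It does for Riemannian conformal structures (Obata \cite{Oba}, Ferrand \cite{Fer}) and for strictly pseudoconvex CR structures (Schoen \cite{Sch}). Frances \cite{Fra07} extended this to parabolic geometries of real rank one. Alt \cite{Alt} formulated essentiality for general parabolic geometries; see also \cite{CM}.
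\item In higher rank it does not. Compact counterexamples were given by Frances \cite{Fra15} for conformal structures, by Case--Curry--Matveev \cite{CCM} for CR structures, and by Erickson \cite{Eri} for many further types.
\item This led Belraouti--Deffaf--Raffed--Zeghib to the homogeneous case. They proved that a compact pseudo-Riemannian manifold with an essential transitive conformal group is conformally flat if the non-compact semisimple part of the group is a M\"obius group \cite{BDRZ}. Belraouti--Deffaf--Zeghib \cite{BDZ} proved the same when the group is semisimple. For local Lorentzian results, see \cite{LMZ}.
\end{enumerate}
We know of no corresponding homogeneous result for projective structures given by arbitrary connections, or for parabolic geometries of general type. Our main theorem covers them all. (Definitions are recalled in \S\ref{S:prelim} and \S\ref{S:models}.)

\begin{theorem}\label{T:main}
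Let $(\cG\to M,\omega)$ be a homogeneous parabolic geometry of type $(G,P)$, with $M$ compact and connected. Then at least one of the following holds:
\begin{enumerate}
\item[(a)] the full automorphism group preserves a Weyl structure;
\item[(b)] the geometry {\sl drops}: some parabolic subalgebra $\fq\supsetneq\fp$ inserts trivially into the curvature on a connected component of $\cG$.
\end{enumerate}
\end{theorem}

Neither regularity nor normality is assumed. By \cite{Cap}, (b) says that the geometry is locally a correspondence space of a geometry of type $(\fg,\fq)$. When $\fp$ is maximal, (b) is flatness.

\begin{cor}\label{C:max}
Suppose in addition that $\fp$ is a maximal parabolic subalgebra and that no Weyl structure is invariant. Then the geometry is flat, and the identity component of its automorphism group has a semisimple normal subgroup acting transitively.
\end{cor}

This applies to projective, c-projective, conformal, almost Grassmannian, almost quaternionic, quaternionic contact and CR structures, and to $(2,3,5)$- and $(3,6)$-distributions. For example:
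\begin{center}
\framebox{\parbox{0.88\textwidth}{\centering\bf A compact homogeneous projective structure is flat, or contains a connection preserved by all projective transformations.}}
\end{center}
One cannot replace Weyl structures by scales in Theorem \ref{T:main}: see Example \ref{X:hopf}. For contact gradings one can.

\begin{theorem}\label{T:contact}
A compact connected homogeneous regular parabolic contact geometry either drops, or has a contact form (defined up to sign) preserved by all automorphisms. In particular, a compact homogeneous Levi-nondegenerate CR manifold of hypersurface type and arbitrary signature is locally equivalent to a hyperquadric, or has such an invariant contact form.
\end{theorem}

We do not determine all the types for which an invariant scale exists. For conformal structures, what we obtain is an invariant Weyl connection, not a metric.

Our method is the one that The \cite{The} used to classify multiply-transitive $(2,3,5)$-distributions, which builds on \cite{Ham,CS}. A homogeneous geometry is replaced by its {\sl algebraic model} $(\ff;\fg,\fp)$. The symmetry algebra $\ff$ becomes a subspace of $\fg$, and curvature becomes the difference of two brackets. Diagonalizable isotropy elements then constrain both the subspace and the curvature through their weights. In \cite{The} such elements come from the stabilizer of the harmonic curvature. Here they come from compactness of $M$.

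The other ideas that we borrow, and what is added to them, are as follows.
\begin{itemize}
\item Enlarging the isotropy group to its Zariski closure is a standard device; see \cite{BFM,BDRZ}. The ideal found in \S\ref{S:ideal} is in the spirit of Witte's description of cocompact subgroups \cite{Wit}.
\item Biswas--McKay \cite{BM} showed that rational curves force holomorphic Cartan geometries to drop. Proposition \ref{P:drop} is a real, algebraic analogue.
\item The new steps link these two. A trace argument corrects the inclusion $\ff\subset\fg$ to a homomorphism on a semisimple ideal (\S\ref{S:flatten}). This ideal then acts on the {\em model} flag variety. Its invariant divisors yield a Weyl structure, and a shortage of them makes the geometry drop (\S\ref{S:weyl}, \S\ref{S:dichotomy}).
\end{itemize}

\section{Preliminaries on $(G,P)$}\label{S:prelim}

\subsection{A parabolic subalgebra}\label{S:par}
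We follow \cite[\S3.1]{CS}. Let $\fg=\fg_{-k}\oplus\dots\oplus\fg_k$ be a real semisimple $|k|$-graded Lie algebra with no simple ideal in $\fg_0$. It has grading element $\sfZ$, Killing form $B$ and filtration $\fg^i=\bigoplus_{l\geq i}\fg_l$. Put $\fp=\fg^0$ and $\fp_+=\fg^1$. Let $P\subset G$ be corresponding groups, and $G_0\subset P$ the stabilizer of $\sfZ$. Recall that
\begin{equation}\label{E:eff}
[x,\fg_{-1}]\neq0\qquad\text{for all } 0\neq x\in\fg_i,\ i\geq0.
\end{equation}

An element of $\fg$ is {\sl hyperbolic} if its adjoint action is diagonalizable over $\bbR$. A {\sl scaling element} will mean a hyperbolic element $\sfZ'$ in the centre of $\fg_0$ with positive eigenvalues on $\fp_+$. Then $\sfZ'+\fp_+=\Ad(\exp\fp_+)\sfZ'$, the centralizer of $\sfZ'$ is $\fg_0$, and $B(\sfZ',\cdot)$ vanishes on $[\fp,\fp]$.

Suppose $D\in\fp$ has purely imaginary eigenvalues on $\fg/\fp$. The same then holds on $\fg$, because $\fp_+\cong(\fg/\fp)^*$ and $\fg_0\subset\End(\fg_{-1})$. Hence $B(\sfZ',D)=0$, and $B(W,D)=0$ for every hyperbolic $W$ commuting with $D$. Indeed, these traces are both real and imaginary.

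\subsection{Restricted roots}\label{S:roots}
Let $\fl$ be a real semisimple Lie algebra, with non-compact simple ideals $\fl_1,\dots,\fl_r$. Fix a Cartan involution $\theta$ and a restricted root decomposition $\fl=\fm\oplus\fa\oplus\bigoplus_\beta\fl_\beta$. Put $\fa_i=\fa\cap\fl_i$, $\fb_+=\bigoplus_{\beta>0}\fl_\beta$ and $\fb=\fa\oplus\fb_+$. Greek subscripts always denote weight spaces.

The simple root spaces generate $\fb_+$, and each $\fl_i$ is generated by its root spaces. Let $h_\beta\in\fa$ be the coroot of $\beta$. Every $0\neq e_-\in\fl_{-\beta}$ lies in an $\fsl_2$-triple $(e_+,h_\beta,e_-)$, with $e_+$ a multiple of $\theta e_-$.

\begin{lemma}\label{L:wt}
Let $V$ be a finite-dimensional $\fl$-module.
\begin{enumerate}
\item[(a)] If $v\neq0$ has weight $\mu$ and $\fl_\beta\cdot v=0$, then $\mu(h_\beta)\geq0$, and equality implies $\fl_{-\beta}\cdot v=0$. In particular, $\fb$-invariant vectors are invariant under every $\fl_i$.
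\item[(b)] If $U\subset V$ is $\fb$-stable, then the trace of $\fa$ on $U$ is a dominant weight. If it vanishes on $\fa_i$, then $U$ is $\fl_i$-stable.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is $\fsl_2$-theory. For (b), apply (a) to the top exterior power of $U$.
\end{proof}

\subsection{Invariant divisors on the flag variety}
Let $G_\bbC$ be the simply connected group with Lie algebra $\fg_\bbC$, and let $X=G_\bbC/P_\bbC$, with basepoint $o$. Effective divisor classes on $X$ are non-negative combinations of the fundamental weights at the crossed nodes. Such a class is ample when all its coefficients are positive.

\begin{lemma}\label{L:div}
Let a connected complex semisimple group $S$ act on $X$ through $G_\bbC$. Then one of the following holds:
\begin{enumerate}
\item[(i)] some ample line bundle on $X$ has a non-zero $S$-invariant section;
\item[(ii)] there is a parabolic $P'\supsetneq P_\bbC$ such that, for all $y$ in a dense open $S$-invariant subset of $X$, the orbit $S\cdot y$ contains the fibre of $X\to G_\bbC/P'$ through $y$, apart from a closed subset of codimension at least $2$ in that fibre.
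\end{enumerate}
If the action is defined over $\bbR$, then so is $P'$.
\end{lemma}
\begin{proof}
Since $S$ has no characters, invariant effective divisors are defined by invariant sections. Let $I$ be the set of nodes that occur in their classes. If $I$ contains all crossed nodes, a sum of such divisors gives (i).

Otherwise, let $P'$ have crossed nodes $I$. Every invariant divisor is then pulled back from $G_\bbC/P'$. So an invariant rational function has no zeros or poles on a general fibre, and is constant on it. By Rosenlicht's theorem \cite[\S2.3]{PV}, there is a dense open invariant $X^\circ\subset X$ in which orbits are separated by finitely many invariant rational functions. The components of $X\setminus X^\circ$ are invariant. Those of codimension one miss a general fibre, and the others meet it in codimension at least $2$. This gives (ii). For a real action, $I$ is stable under conjugation.
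\end{proof}

\section{Cartan geometries and Cartan-theoretic descriptions}\label{S:models}

\subsection{Cartan geometries}
A {\sl parabolic geometry} of type $(G,P)$ is a principal $P$-bundle $\cG\to M$ with a Cartan connection $\omega\in\Omega^1(\cG;\fg)$. We regard its curvature function $\kappa$ as taking values in $\bigwedge^2\fg^*\otimes\fg$, with $\kappa(\fp,\cdot)=0$. A {\sl Weyl structure} is a reduction of $\cG$ to $G_0$ \cite[\S5.1]{CS}. Equivalently, it is a section of $\cG\times_P(\sfZ+\fp_+)$.

From now on, $M$ is compact and connected, and the Lie group $F=\Aut(\cG,\omega)$ is transitive on $M$. Its identity component $F^\circ$ is then also transitive.

\subsection{Algebraic models}
Fix $u_0\in\cG$, and let $H\subset F$ be the stabilizer of its image in $M$. Define a homomorphism $\varrho:H\to P$ by $\gamma\cdot u_0=u_0\cdot\varrho(\gamma)$. Evaluating $\omega$ at $u_0$ on infinitesimal automorphisms gives a linear injection $\iota:\ff\to\fg$. By \cite{Ham} or \cite[\S1.5.15]{CS}:
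\begin{enumerate}
\item[(M1)] $\iota$ induces an isomorphism $\ff/\fh\cong\fg/\fp$, and $\iota|_\fh=d\varrho$;
\item[(M2)] $\iota\circ\Ad_\gamma=\Ad_{\varrho(\gamma)}\circ\,\iota$ for all $\gamma\in H$;
\item[(M3)] $\kappa(u_0)(\iota x,\iota y)=[\iota x,\iota y]-\iota[x,y]$ for all $x,y\in\ff$.
\end{enumerate}
This is the algebraic model $(\ff;\fg,\fp)$ of \cite[\S3.3]{The}, without regularity and normality. We keep $\iota$ in the notation to separate the two brackets. An $F$-invariant Weyl structure is the same as a fixed point of $\varrho(H)$ in the affine space $\sfZ+\fp_+$.

Let $\widehat H\subset\Aut(\fg)$ be the real Zariski closure of $\Ad\varrho(H)$, with Lie algebra $\hh\subset\fp$. It consists of automorphisms of the algebraic model. That is, it preserves $\iota(\ff)$, and the induced action on $\ff$ is by Lie algebra automorphisms preserving $\fh$. By construction, $\iota$ is $\hh$-equivariant.

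\begin{lemma}\label{L:eff}
$\hh$ acts faithfully on $\ff$, and $\fh$ contains no non-zero ideal of $\ff$.
\end{lemma}
\begin{proof}
Let $D\in\fg^i\setminus\fg^{i+1}$ with $i\geq0$. By \eqref{E:eff} and (M1), there is $y\in\ff$ with $[D,\iota y]\in\fg^{i-1}\setminus\fg^i$. This proves the first claim. For the second, apply it to an element of least filtration degree in an ideal contained in $\fh$.
\end{proof}

Whenever $\ad x$, for $x\in\ff$, is induced by an element of $\hh$, we denote this unique element by $j(x)$. Thus
\begin{equation}\label{E:j}
[j(x),\iota y]=\iota[x,y]\quad\text{for all }y\in\ff,\qquad j=\iota\ \text{ on }\fh.
\end{equation}

\subsection{Consequences of compactness}
Let $\fr$ be the radical of $\ff$, and $\fn$ the normalizer of $\fh$ in $\ff$. We apply \S\ref{S:roots} to a Levi subalgebra $\fl\subset\ff$.

\begin{prop}\label{P:cpt}
The data $\fl,\fa,\fb$ can be chosen so that:
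\begin{enumerate}
\item[(a)] $j$ is defined on $\fb+[\ff,\fr]$, which therefore lies in $\fn$, and $j(\fa)$ consists of hyperbolic elements;
\item[(b)] $\tr(\ad x|_{\fn/\fh})=0$ for all $x\in\fn$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) The Zariski closure of $\Ad(H)\subset{\rm GL}(\ff)$ has Lie algebra $\hh|_\ff$. By Chevalley's theorem, it is the stabilizer of a line $\ell$ in a rational representation of ${\rm GL}(\ff)$. The orbit $F^\circ\cdot\ell$ is a compact subset of projective space.

The solvable algebra $\fb+[\ff,\fr]$ acts with real eigenvalues, so it has a chain of ideals with one-dimensional quotients. Every orbit of a one-parameter group with real eigenvalues converges in projective space to a fixed point. Inducting along the chain gives a common fixed point in $F^\circ\cdot\ell$. After conjugating $\fl,\fa,\fb$, we may take it to be $\ell$.

For $T\in\fa$, the elliptic and nilpotent parts of $j(T)$ lie in the algebraic Lie algebra $\hh$ and act trivially on $\ff$. They vanish by Lemma \ref{L:eff}.

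(b) Let $N\subset F^\circ$ be the normalizer of $\fh$. The group $N/H^\circ$ contains the discrete cocompact subgroup $(H\cap F^\circ)/H^\circ$, so it is unimodular.
\end{proof}

In particular, $\fh$ and $\fn$ are sums of $\fa$-weight spaces.

\section{Compact homogeneous parabolic geometries}\label{S:proof}

This section proves Theorem \ref{T:main}. We attach to the algebraic model a semisimple ideal $\fs\subset\ff$, and a subspace $\ft_0$ and a cone $\cC$ in $\fa\cap\fs$. The geometry drops if $\ft_0\cap\cC\neq0$, and it has an invariant Weyl structure otherwise.

\subsection{A semisimple ideal}\label{S:ideal}
Bars denote images under $\ff\to\ff/\fr=\fl$. The elements of $\bar\fh$ that centralize $\fa$ have the form $T+m$, with $T\in\fa$ and $m\in\fm$. Let $\fs$ be the sum of those $\fl_i$ in which some such $T$ has a non-zero component. Put $\ft=\fa\cap\fs$.

\begin{lemma}\label{L:ideal}
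$\fs$ is an ideal of $\ff$. Each simple ideal of $\fs$ has a root space contained in $\fh$.
\end{lemma}
\begin{proof}
Let $T+m\in\bar\fh$, where $T$ has a non-zero component in $\fa_i$. The simple roots of $\fl_i$ that vanish on $T$ form a proper subset $\Pi'$ of its simple roots.

If $\alpha\notin\Pi'$ is a simple root of $\fl_i$, then $\ad(T+m)$ is invertible on $\fl_\alpha\subset\bar\fn$. Since $[\bar\fh,\bar\fn]\subset\bar\fh$, we get $\fl_\alpha\subset\bar\fh$. As $\bar\fh$ is $\fb$-stable, $\fl_\beta\subset\bar\fh$ for every positive root $\beta$ of $\fl_i$ outside the span of $\Pi'$. For such $\beta$, any $e\in\bar\fn_{-\beta}$ is a multiple of $[e,[e,\theta e]]$, so it lies in $\bar\fh$. Hence the trace $\chi$ of $\fa$ on $\bar\fn/\bar\fh$, restricted to $\fa_i$, lies in the span of $\Pi'$.

On the other hand, $\fn\cap\fr$ contains $[\ff,\fr]$, so it is an $\fl$-module and $\fa$ has trace zero on it. By Proposition \ref{P:cpt}(b), $\chi$ is therefore also the trace of $\fa$ on $\fh\cap\fr$, and so it is dominant. A non-zero dominant weight of an irreducible root system involves every simple root. Thus $\chi|_{\fa_i}=0$, and Lemma \ref{L:wt}(b) shows that $\fh\cap\fr$ is $\fl_i$-stable.

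Fix $\alpha$ as above and $0\neq e\in\fl_\alpha$. Then $e+v\in\fh$ for some $v\in\fr_\alpha\subset[\ff,\fr]$. Let $\fw_1=[\ff,\fr]\supset\fw_2\supset\cdots$ be the lower central series of this nilpotent ideal. Since $\fw_k\subset\fn$,
\[
[e,\fw_k]\subset[e+v,\fw_k]+[v,\fw_k]\subset(\fh\cap\fr)+\fw_{k+1}.
\]
Also $[e,\fr]\subset\fw_1$. So $e$ acts trivially on the successive quotients of an $\fl_i$-invariant filtration of $\fr/(\fh\cap\fr)$. As $\fl_i$ is simple, it acts trivially on this module, i.e.\ $[\fl_i,\fr]\subset\fh$.

The space $[\fl_i,\fr]$ is stable under $\fl$ and under the centralizer of $\fl_i$ in $\fr$. Together with these it spans $\ff$. The subalgebra it generates is thus an ideal of $\ff$ contained in $\fh$, and it is zero by Lemma \ref{L:eff}. So $\fl_i$ is an ideal, $v=0$, and $\fl_\alpha\subset\fh$.
\end{proof}

From now on, roots are those of $(\fs,\ft)$. Since $\ff$ is the direct sum of $\fs$ and its centralizer, the non-zero $\ft$-weight spaces of $\ff$ are the root spaces $\fs_\beta$.

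\begin{lemma}\label{L:iso}
There is a parabolic subalgebra of $\fs$, with nilradical $\fv=\bigoplus_{\beta\in\Psi}\fs_\beta$ and opposite nilradical $\fv^-$, such that:
\begin{enumerate}
\item[(a)] $\fv\subset\fh$ and $\fv^-\cap\fh=0$;
\item[(b)] for a root $\beta\notin\pm\Psi$, either $\fh_{\pm\beta}=0$, or $\fh$ contains $\fs_{\pm\beta}$ and $h_\beta$;
\item[(c)] $\fv$ generates $\fs$ as an ideal, and $\fv^-$ generates $\fs$ as a $\fv$-module.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\beta>0$ and $0\neq e\in\fn_{-\beta}$, then $\fs_{-\beta}=(\ad e)^2\fs_\beta\subset\fn$. Hence $(\fn\cap\fs)+(\fm\cap\fs)$ is a subalgebra containing the minimal parabolic of $\fs$. This is our parabolic. It has the same root spaces as $\fn$, so $\fv^-\cap\fh=0$.

If $\beta\notin\pm\Psi$ and $0\neq e\in\fh_\beta$, then $\theta e\in\fn$. Thus $h_\beta\in\fh$ and $\fs_{\pm\beta}=[h_\beta,\fs_{\pm\beta}]\subset\fh$, which is (b). The trace of $\ft$ on $\fn/\fh$ is now $\sum_{\beta\in\Psi}\dim(\fs_\beta/\fh_\beta)\,\beta$. It vanishes, which completes (a).

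If a simple ideal of $\fs$ did not meet $\fv$, it would lie in $\fn$. It meets $\fh$ by Lemma \ref{L:ideal}, so it would lie in $\fh$, contrary to Lemma \ref{L:eff}. So each of $\fv$ and $\fv^-$ generates $\fs$ as an ideal. Since $\fv^-$ is stable under the opposite parabolic, the Poincar\'e--Birkhoff--Witt theorem gives $\fs=U(\fv)\cdot\fv^-$.
\end{proof}

\subsection{Flattening along the ideal}\label{S:flatten}
Curvature may prevent $\iota|_\fs$ from being a homomorphism. We show that the defect is nilpotent, and then remove it. Note that $\hh$ preserves the perfect ideal $\fs$.

\begin{prop}\label{P:flatten}
There is an $\hh$-equivariant Lie algebra homomorphism $\varphi:\fs\to\fg$ such that $\varphi=\iota$ on $\fv$, and $\varphi(x)-\iota(x)$ is $\ad$-nilpotent for all $x\in\fs$.
\end{prop}
\begin{proof}
Let $\fe\subset\fg$ be the Lie algebra generated by $\iota(\fs)$. Let $\cA\subset\End(\fg)$ be the unital associative algebra generated by $\ad\iota(\fs)$. Define
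\[
\fu=\{u\in\fe:\ \tr(\ad u\circ a)=0\ \text{ for all }a\in\cA\}.
\]
This is an $\hh$-stable ideal of $\fe$. For $u\in\fu$, all positive powers of $\ad u$ are trace-free. So $\fu$ consists of $\ad$-nilpotent elements, and it is nilpotent by Engel's theorem.

Put $\kappa_1(x,y)=[\iota x,\iota y]-\iota[x,y]$. For $l\geq0$, consider the multilinear form on $\fs$ given by
\[
(x,y,x_1,\dots,x_l)\mapsto\tr\big(\ad\kappa_1(x,y)\circ\ad\iota x_1\circ\dots\circ\ad\iota x_l\big).
\]
By \eqref{E:j} it is invariant under $\fb\cap\fs$, and hence under $\fs$ by Lemma \ref{L:wt}(a). Its kernel in the first argument is therefore an ideal. This kernel contains $\fv\subset\fh$, so it is all of $\fs$. We conclude that
\[
\framebox{$\kappa_1(\fs,\fs)\subset\fu$.}
\]
Thus $\iota$ induces a homomorphism $\fs\to\fe/\fu$. If $\fu=\fu_1\supset\fu_2\supset\cdots$ is the lower central series, each $V_k=\fu_k/\fu_{k+1}$ becomes an $\fs$-module.

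We now follow the usual proof of Whitehead's lemma, with explicit formulas in order to retain equivariance. Start from $\varphi_1=\iota|_\fs$. Suppose that $\varphi_k:\fs\to\fe$ is linear and $\hh$-equivariant, agrees with $\iota$ on $\fv$, is congruent to $\iota$ modulo $\fu$, and satisfies
\[
\kappa_k(x,y):=[\varphi_kx,\varphi_ky]-\varphi_k[x,y]\in\fu_k.
\]
Equivariance gives $\kappa_k(\fv,\cdot)=0$. By the Jacobi identity, $\kappa_k$ induces a cocycle $c\in\bigwedge^2\fs^*\otimes V_k$.

Let $\{e_a\}$, $\{e^a\}$ be bases of $\fs$ that are dual for its Killing form. The operator $\Omega=\sum_a\ad\varphi_k(e^a)\circ\ad\varphi_k(e_a)$ commutes with $\hh$ and induces the Casimir operator on $V_k$. Choose real polynomials $p,q$ such that, on $V_k$, the operator $p(\Omega)$ is the projection onto the invariants, while $q(\Omega)$ kills the invariants and inverts $\Omega$ on their complement. Define
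\[
\xi(x)=q(\Omega)\sum_a[\varphi_k(e^a),\kappa_k(e_a,x)]-p(\Omega)\sum_a\kappa_k(e^a,[e_a,x])\ \in\fu_k .
\]
Modulo $\fu_{k+1}$, the first sum has coboundary $\Omega c$, by the cocycle identity. The component of $c$ in the invariants has the form $-\eta([x,y])$, because $H^2(\fs,\bbR)=0$. The second term recovers $\eta(x)$, because $\sum_a[e^a,[e_a,x]]=x$. So $\xi$ has coboundary $c$ modulo $\fu_{k+1}$.

The map $\xi$ is $\hh$-equivariant. It also vanishes on $\fv$. For the first sum this is clear. For the second, take the bases homogeneous for the grading of $\fs$ whose positive part is $\fv$. If $x\in\fv$, then one of $e^a$ and $[e_a,x]$ lies in $\fv$.

Therefore $\varphi_{k+1}=\varphi_k-\xi$ satisfies the same hypotheses with $k+1$ in place of $k$. Once $\fu_k=0$, we take $\varphi=\varphi_k$.
\end{proof}

On the part of $\fs$ where $j$ is defined, set $\fd=\varphi-j$. Equivariance gives $[j(x),\varphi(y)]=\varphi[x,y]$, so {\em the values of $\fd$ commute with $\varphi(\fs)$}. For $T\in\ft$, the element $\fd(T)$ is a difference of commuting hyperbolic elements, so it is hyperbolic. Define
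\begin{equation}\label{E:t0}
\framebox{$\displaystyle\ft_0=\{T\in\ft:\fd(T)=0\},\qquad\cC=\sum_{\beta\in\Psi}\bbR_{\geq0}\,h_\beta$.}
\end{equation}

\begin{lemma}\label{L:d}
$\ft\cap\fh\subset\ft_0$, and $\fd$ vanishes on $\fh_\beta$ for every root $\beta$.
\end{lemma}
\begin{proof}
For $T\in\ft\cap\fh$, the element $\fd(T)=\varphi(T)-\iota(T)$ is both hyperbolic and nilpotent, so it is zero. The second claim is already known for $\beta\in\pm\Psi$. Otherwise, let $0\neq e\in\fh_\beta$. Then $h_\beta\in\fh$, so $j(h_\beta)=\varphi(h_\beta)$. Hence $2\fd(e)=[j(h_\beta),\fd(e)]=0$.
\end{proof}

\subsection{Dropping}

\begin{prop}\label{P:drop}
If $\ft_0\cap\cC\neq0$, then the geometry drops.
\end{prop}
\begin{proof}
Let $T=\sum_{\beta\in\Psi}c_\beta h_\beta\in\ft_0$, with all $c_\beta\geq0$ and some $c_\alpha>0$. Fix a triple $(e_+,h_\alpha,e_-)$ for $\alpha$.

Let $\fs$ act on $\ff$ by $\ad$ and on $\fg$ through $\varphi$. It then acts on tensor products of these spaces and their duals. We claim that {\em every $\hh$-invariant tensor $w$ is killed by $e_-$}. Indeed, the elements of $\bbR T+\fv$ act in the same way as their images under $j$, so they kill $w$. Each non-zero $\ft$-weight component $w_\mu$ is thus killed by $\fv$ and has $\mu(T)=0$. By Lemma \ref{L:wt}(a), $\mu(h_\beta)\geq0$ for all $\beta\in\Psi$. So $\mu(h_\alpha)=0$ and $e_-\cdot w_\mu=0$.

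First take $w=\iota$. This gives $[\varphi(e_-),\iota x]=\iota[e_-,x]$ for all $x\in\ff$. Putting $x=e_+$ gives $\varphi(h_\alpha)=\iota(h_\alpha)$, and then $x=h_\alpha$ gives $\varphi(e_-)=\iota(e_-)$. Since $e_-\notin\fh$, we have $\varphi(e_-)\notin\fp$. Let $\fq\supsetneq\fp$ be the subalgebra generated by $\fp$ and $\varphi(e_-)$.

Next, let $\bbE\subset\bigwedge^2\fg^*\otimes\fg$ be the $\fp$-module generated by $\kappa(u_0)$. The component of $\cG$ through $u_0$ is $F^\circ u_0P^\circ$, and on it $\kappa$ is $\bbE$-valued. Consider the tensors
\[
w_l:\textstyle\bigotimes^l\fg\to\bigwedge^2\fg^*\otimes\fg,\qquad
w_l(x_1,\dots,x_l)=\big(\omega^{-1}(x_1)\cdots\omega^{-1}(x_l)\,\kappa\big)(u_0).
\]
Their images lie in $\bbE$. Taking all $x_i\in\fp$ shows that together they span $\bbE$. Each $w_l$ is the value at $u_0$ of an $F$-invariant, $P$-equivariant function, so it is invariant under $\varrho(H)$ and hence under $\hh$. By the claim, its image is $\varphi(e_-)$-stable. Thus {\em $\bbE$ is a $\fq$-module}.

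The space of $y\in\fg$ inserting trivially into all of $\bbE$ is therefore $\fq$-stable. It contains $\fp$, and hence contains $\fp+[\fq,\sfZ]=\fq$.
\end{proof}

\subsection{Existence of an invariant Weyl structure}\label{S:weyl}

\begin{prop}\label{P:weyl}
If some scaling element $\sfZ'$ satisfies $B(\sfZ',j(\ft_0))=0$, then $F$ preserves a Weyl structure.
\end{prop}
\begin{proof}
Let $\lambda=B(\sfZ',\cdot)|_\fp$, and let $\hh\cdot\ff\subset\ff$ be the span of all $Dy$ with $D\in\hh$ and $y\in\ff$. The main step is to show that
\begin{equation}\label{E:van}
\lambda(\iota x)=0\qquad\text{for all }x\in\fh\cap\hh\cdot\ff .
\end{equation}
This intersection is $\fa$-stable, and $\lambda\circ\iota$ kills the non-zero $\fa$-weight spaces of $\fh$. So we may assume that $x$ centralizes $\fa$. Write $x=T+m+v$ with $T\in\fa$, $m\in\fm$ and $v\in\fr$. By the definition of $\fs$, we have $T\in\ft$. Put $x'=\iota x-j(T)\in\hh$.

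{\em The element $x'$ has imaginary eigenvalues on $\ff/\fh$.} On $\ff/(\fh+\fr)$ it acts as $\ad m$. On $\fr/(\fh\cap\fr)$ it acts as $\ad x$, since $[T,\fr]=0$. The latter action is nilpotent, because $[x,\fr]\subset\fn$ and $[x,\fn]\subset\fh$.

{\em The element $\fd(T)$ commutes with $\hh$.} Let $D\in\hh$ have weight $\beta$ for $j(\ft)$, possibly zero. Then $DT\in\fs$, and
\[
j(DT)=[D,j(T)]=-\beta(T)D,\qquad[D,\fd(T)]=\fd(DT).
\]
If $\beta(T)=0$, then $\ad(DT)=0$, so $DT=0$. Otherwise $DT\in\fn_\beta$. In that case $\ad x$ is invertible on $\fn_\beta$ and maps it into $\fh$. So $DT\in\fh_\beta$, and $\fd(DT)=0$ by Lemma \ref{L:d}.

Since $\iota x\in[\hh,\fg]$, it follows that $B(\fd(T),\iota x)=0$. By \S\ref{S:par}, $B(\fd(T),x')=0$. Also $B(\fd(T),\varphi(T))=0$, because $\fd(T)$ commutes with the perfect algebra $\varphi(\fs)$. But
\[
\fd(T)=\varphi(T)-\iota x+x',
\]
so $B(\fd(T),\fd(T))=0$. As $\fd(T)$ is hyperbolic, it vanishes, i.e.\ $T\in\ft_0$. Hence $\lambda(\iota x)=\lambda(j(T))+\lambda(x')=0$, which proves \eqref{E:van}.

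By \eqref{E:van} and (M1), $\lambda$ extends to a linear functional on $\fg=\fp+\iota(\ff)$ that kills $\iota(\hh\cdot\ff)$. This functional is $\hh$-invariant. Its $B$-dual lies in $\sfZ'+\fp_+$, so it equals $\Ad_u\sfZ'$ for some $u\in\exp\fp_+$. Therefore $\hh\subset\Ad_u\fg_0$, and the identity component of $\widehat H$ fixes $\Ad_u\sfZ$.

The real algebraic group $\widehat H$ preserves $\sfZ+\fp_+$ and has finitely many components. The orbit of $\Ad_u\sfZ$ is thus finite, and its barycentre is a fixed point of $\varrho(H)$.
\end{proof}

\subsection{The dichotomy}\label{S:dichotomy}
Let $S$ be the simply connected group with Lie algebra $\fs_\bbC$. It acts on the flag variety $X$ through $\varphi$, and this action is defined over $\bbR$. For $y\in X$, let $\cT_y$ be the tangent space and $\psi_y:\fs_\bbC\to\cT_y$ the infinitesimal action. For real $y$, the kernel of $\psi_y$ is the complexification of a subalgebra $\fs^y\subset\fs$.

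Let $Y$ be the component through $o$ of the common zero set of $j(\ft)$. As a component of the fixed set of a torus, $Y$ is smooth, projective and irreducible. It contains the real point $o$, so its real points are Zariski dense.

Along $Y$, the $j(\ft)$-weight spaces $\cT_{y,\beta}$ form vector bundles, the zero weight space is $T_yY$, and $\psi_y$ respects weights. Since $\cT_o\cong(\ff/\fh)_\bbC$ as an $\hh$-module,
\begin{equation}\label{E:dim}
\dim\cT_{y,\beta}=\dim(\fs_\beta/\fh_\beta)\qquad(y\in Y,\ \beta\neq0).
\end{equation}
In particular $\varphi(\fv)$ vanishes on $Y$, and so acts on each $\cT_y$. Clearly $\varphi(\ft_0)$ also vanishes on $Y$. Finally, the torus generated by $\varphi(\ft)$ preserves $Y$. The generic stabilizer of a torus action is its kernel, so for general $y\in Y$,
\begin{equation}\label{E:gen}
T\in\ft,\ \ \psi_y(T)=0\quad\Longrightarrow\quad\varphi(T)\text{ vanishes on all of }Y.
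\end{equation}

\begin{lemma}\label{L:dense}
Suppose $\ft_0\cap\cC=0$. Then $S\cdot Y$ contains a dense open subset of $X$. For general real $y\in Y$, we have $\fs^y=\fv\oplus\fl^y$, where
\[
\fl^y=\ft_0\oplus\fm^y\oplus\bigoplus_{\beta\notin\pm\Psi}\fh_\beta,\qquad\fm^y\subset\fm,
\]
the sum is over roots, and the subalgebra $\fl^y$ is reductive in $\fs$.
\end{lemma}
\begin{proof}
We first show that $\psi_y$ is injective on $\fv^-_\bbC$ for general $y$. If not, there is a $\beta\in\Psi$ such that $\fs^y\cap\fs_{-\beta}\neq0$ for {\em every} real $y\in Y$. Since $\fs_\beta\subset\fs^y$, each such $\fs^y$ contains a triple $(e_+,h_\beta,e_-)$. Hence $\varphi(h_\beta)$ vanishes on $Y$.

Take such a triple for $y=o$. Through $\varphi$ it acts on $\fg/\fp\cong\ff/\fh$, and $e_+$ acts there as $\ad e_+$, because $\varphi(e_+)=j(e_+)$. Consider the vector $t=h_\beta+\fh$. It equals $e_+\cdot(e_-+\fh)$, and it is killed by $e_+$. It lies in $T_oY$, so it is also killed by $\varphi(h_\beta)$. An invariant vector of an $\fsl_2$-module that lies in the image of $e_+$ is zero. So $h_\beta\in\fh$, and Lemma \ref{L:d} gives $h_\beta\in\ft_0\cap\cC$, a contradiction.

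By \eqref{E:dim}, for general $y$ the image of $\psi_y$ therefore contains $\cT_y^-=\bigoplus_{\beta\in\Psi}\cT_{y,-\beta}$. This image is a $\fv$-module. At $y=o$, the $\fv$-module generated by $\cT_y^-$ contains all non-zero weight spaces, by Lemma \ref{L:iso}(c). This is an open condition on $y\in Y$. So for general $y$, the map $\psi_y$ is onto every non-zero weight space. The action map $S\times Y\to X$ is then a submersion at $(1,y)$, which proves the first claim.

Comparing dimensions gives $\fs^y\cap\fs_\beta=\fh_\beta$ for every root $\beta$, since $\fh_\beta$ is either $0$ or $\fs_\beta$. The zero weight space of the algebraic Lie algebra $\fs^y$ splits into its hyperbolic and elliptic parts, as $(\fs^y\cap\ft)\oplus\fm^y$.

If $T\in\fs^y\cap\ft$, then $\fd(T)$ vanishes on $Y$ by \eqref{E:gen}. It commutes with $S$, so it vanishes on $S\cdot Y$ and hence on $X$. Thus $\fd(T)=0$, and $\fs^y\cap\ft=\ft_0$. Finally, $\fl^y=\fs^y\cap\theta\fs^y$ is $\theta$-stable, so it is reductive in $\fs$.
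\end{proof}

\begin{prop}\label{P:dich}
If $\ft_0\cap\cC=0$, then some scaling element is orthogonal to $j(\ft_0)$.
\end{prop}
\begin{proof}
Apply Lemma \ref{L:div}. By Lemma \ref{L:dense}, every non-empty open $S$-invariant subset of $X$ contains the general real point $y\in Y$.

{\em Case (i).} An invariant section of an ample line bundle $L$ is non-zero at $y$. So $\varphi(\ft_0)=j(\ft_0)$ acts trivially on the fibre $L_y$. Weights are constant along $Y$, so it also acts trivially on $L_o$. Thus the character of $\fp_\bbC$ defining $L$ vanishes on $j(\ft_0)$.

Up to sign, the $B$-dual of this character is central in $(\fg_0)_\bbC$ and has positive eigenvalues on $(\fp_+)_\bbC$. The same holds for its complex conjugate. Their sum is the required scaling element.

{\em Case (ii) does not occur.} The argument is the one behind Sukhanov's criterion for quasi-affine homogeneous spaces \cite{Suk}. The polyhedral cone $\cC$ is pointed and meets $\ft_0$ only in $0$. So there is $\nu\in\ft^*$ with
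\[
\nu|_{\ft_0}=0,\qquad\nu(h_\beta)>0\quad\text{for all }\beta\in\Psi.
\]
The subspace $\ft_0=\fs^y\cap\ft$ is rational, so we may choose $\nu$ rational. Extend $\nu$ by zero on $\fm\cap\fs$, and rescale it to be an integral weight of $S$.

Let $v\in V$ be an extremal vector of weight $\nu$ in an irreducible $S$-module. Its stabilizer $R$ is the kernel of the character $\nu$ in the parabolic subgroup defined by $\nu$. The unipotent radical $R_u$ of $R$ has Lie algebra $\bigoplus_{\nu(h_\beta)>0}(\fs_\beta)_\bbC\supset\fv_\bbC$. Moreover $\fl^y$ kills $v$, because its roots $\beta$ satisfy $h_\beta\in\ft\cap\fh\subset\ft_0$. So the identity component $K$ of the stabilizer of $y$ lies in $R$, and its image in $R/R_u$ is reductive.

In case (ii), $S\cdot y$ contains an open subset $\Phi\ni y$ of a flag variety of positive dimension, with complement of codimension at least $2$. Then $\Phi$ is simply connected, so its inclusion in $S\cdot y$ lifts to an injective holomorphic map $\Phi\to S/K$ sending $y$ to the identity coset. All holomorphic functions on $\Phi$ are constant, and hence so are all holomorphic maps from $\Phi$ to affine varieties.

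Composing the lift with $S/K\to S\cdot v\subset V$ shows that its image lies in $R/K$. The quotient $R/R_uK$ of a reductive group by a reductive subgroup is affine, so the image lies in $R_uK/K$. The latter is an affine space, so the lift is constant. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
If $\ft_0\cap\cC\neq0$, apply Proposition \ref{P:drop}. Otherwise, apply Propositions \ref{P:dich} and \ref{P:weyl}.
\end{proof}

\section{Consequences and examples}

\subsection{Maximal parabolics}

\begin{proof}[Proof of Corollary \ref{C:max}]
By Theorem \ref{T:main} the geometry is flat. So $\iota$ is a homomorphism, and we may take $\varphi=\iota|_\fs$. Let $E\subset G_\bbC$ be the smallest algebraic subgroup whose Lie algebra contains $\iota(\ff)$. It normalizes $S$, and $E\cdot o$ is dense in $X$. Hence no proper closed $E$-invariant subset contains $o$.

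Suppose that case (i) of Lemma \ref{L:div} held for a line bundle $L$. The common zero set of the $S$-invariant sections of $L$ is $E$-invariant, so one of them is non-zero at $o$. As in Proposition \ref{P:dich}, we get a scaling element orthogonal to $j(\ft_0)$. Proposition \ref{P:weyl} then gives an invariant Weyl structure, contrary to hypothesis.

So case (ii) holds. The group $P'$ is defined over $\bbR$, so $P'=G_\bbC$ by maximality. Thus $S$ has an open orbit in $X$. Its complement is $E$-invariant and therefore misses $o$. This says that $\fs+\fh=\ff$, so the connected normal subgroup of $F^\circ$ with Lie algebra $\fs$ is transitive on $M$.
\end{proof}

The boxed statement in the introduction follows, since the Weyl structures of a projective structure are the connections in its class \cite[\S5.1]{CS}.

\subsection{Parabolic contact geometries}
Here $k=2$, $\dim\fg_{-2}=1$ and $\dim M=2n+1$. By regularity, $\fg^{-1}/\fp$ defines a contact distribution. A contact form $\eta$, defined up to sign, is equivalent to the positive density $|\eta\wedge(d\eta)^n|$.

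\begin{proof}[Proof of Theorem \ref{T:contact}]
Let $\eta\in\ff^*$ have kernel $\ff^{-1}=\iota^{-1}(\fg^{-1})$. The form $\eta([\cdot,\cdot])$ is non-degenerate on $\ff^{-1}/\fh$. Since $j(\fa)\subset\fp$, there is $\chi\in\fa^*$ with
\[
\eta([T,y])=\chi(T)\,\eta(y)\qquad(T\in\fa,\ y\in\ff).
\]

Suppose $\chi\neq0$, and let $\chi(T)\neq0$. Taking $y=T$ gives $T\in\ff^{-1}$. Taking $y\in\ff^{-1}$ then gives $T\in\fh$, by non-degeneracy. Such $T$ span $\fa$, so $\fa\subset\fh$. Hence $\ft_0=\ft=\fa\neq0$. By Lemma \ref{L:iso}(c) we have $\cC\neq0$, so the geometry drops by Proposition \ref{P:drop}.

Suppose $\chi=0$. The trace of $\fa$ on $\ff/\fh$ is $(n+1)\chi=0$, so its trace on $\fh$ is also zero. By Lemma \ref{L:wt}(b), $\fn$ contains the ideal $[\ff,\fr]+\sum_i\fl_i$. The group $F^\circ$ acts on the quotient of $\ff$ by this ideal through a compact group. So $H\cap F^\circ$ acts on $\ff/\fn$ with determinant $\pm1$. It does so on $\fn/\fh$ too, by the unimodularity in the proof of Proposition \ref{P:cpt}(b).

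Thus $F^\circ$ preserves a density on $M$. There is exactly one such density with total volume $1$, so $F$ preserves it. For CR structures $\fp$ is a maximal parabolic subalgebra of $\mathfrak{su}(p+1,q+1)$, so dropping means flatness.
\end{proof}

\subsection{Sharpness}

\begin{example}[Weyl structures cannot be replaced by scales]\label{X:hopf}
Let
\[
M=\big((\bbR^2\setminus0)/(v\sim2v)\big)\times S^2,
\]
with the product of the flat connection and the Levi-Civita connection of the round sphere. The group ${\rm GL}(2,\bbR)\times{\rm SO}(3)$ acts affinely and transitively. Its isotropy group contains the matrices ${\rm diag}(1,t)$, so no density is invariant.

The Ricci tensor is symmetric, so projective flatness would require
\[
3R(U,V)V={\rm Ric}(V,V)U-{\rm Ric}(U,V)V.
\]
This fails for non-zero $U$ and $V$ tangent to the first and second factors respectively.
\end{example}

\begin{example}[Corollary \ref{C:max} applies beyond flag manifolds]
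Divide $(\bbR^2\setminus0)\times(\bbR^2\setminus0)\subset\bbR^4$ by positive scalars and by the group generated by $(v,w)\mapsto(2v,w)$. The result is a projectively flat $3$-torus, homogeneous under ${\rm SL}(2,\bbR)\times{\rm SL}(2,\bbR)$.

An invariant connection would give an isotropy-invariant hyperplane in $\bbR^4$ transverse to $(v,w)$. But a covector fixed by the unipotent stabilizers of $v$ and $w$ kills both $(v,0)$ and $(0,w)$. So no invariant connection exists.
\end{example}

\begin{example}[Dropping cannot be replaced by flatness]
Take the product of a compact flat model $G_1/P_1$ with the geometry of Example \ref{X:hopf}. It is compact, homogeneous and non-flat. Its isotropy group contains non-trivial elements of $\exp\fp_+$, which have no fixed point in $\sfZ+\fp_+$. So it has no invariant Weyl structure.
\end{example}

\end{document}
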